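\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bounded}{{\mathfrak B}}
\newcommand{\K}{{\mathfrak K}}
\newcommand{\Q}{{\mathfrak Q}}
\newcommand{\Seq}{{\mathfrak L}}
\newcommand{\Path}{{\mathfrak P}}
\newcommand{\Diag}{{\mathscr D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\non}{\operatorname{non}({\mathcal N})}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
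\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Recovering a $C^*$-algebra from its Paschke dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ be a nonzero separable $C^*$-algebra and let $H$ be an \emph{$A$-module}, meaning a Hilbert space on which $A$ is represented. An operator on $H$ is \emph{local} if it commutes with $A$, \emph{pseudolocal} if it does so modulo compact operators, and \emph{locally compact} if its products with elements of $A$, on either side, are compact. Write $\Q(A;H)$ for the algebra of pseudolocal operators modulo locally compact ones. We call $H$ \emph{standard} if it is separable, faithful, essential and isomorphic to $H\otimes\ell^2$. By Voiculescu's theorem~\cite{Vo} all standard modules give the same algebra $\Q(A)$, the \emph{Paschke dual} of $A$. Its $K$-theory is the $K$-homology of $A$, with a shift of degree~\cite{Pa,Hi,HR}.

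For $A=C_0(X)$, Roe and Siegel~\cite{RS} showed that the Paschke dual $\Q(X)$ is the algebra of sections of a sheaf over $X$, which they treat as a noncommutative replacement for the algebra $C(S^*M)$ of principal symbols. The commutative symbol algebra is governed by Gelfand's theorem: it determines its underlying space, and its homomorphisms come from maps. Our aim is to find out how far the same holds for $\Q(A)$, and thus whether Paschke duality is a duality of algebras as well as an isomorphism of $K$-groups.

A $*$-homomorphism $\alpha\colon B\to\K\otimes A$ turns $\ell^2\otimes H$ into a $B$-module, and $T\mapsto 1\otimes T$ defines $\alpha^*\colon\Q(A;H)\to\Q(B;\ell^2\otimes H)$. In this way stably isomorphic algebras have isomorphic duals. In the opposite direction, Voiculescu's bicommutant theorem~\cite{Vo} recovers a unital $A$ from the \emph{position} of $\Q(A)$ in the Calkin algebra. The case $A=B=\C$, where $\Q(A)$ is the Calkin algebra itself, has been studied since~\cite{BDF}. The existence of outer automorphisms is independent of ZFC~\cite{PW,F1}, and Farah has recently proved that all automorphisms preserve the index~\cite{F2}. We know of no earlier result that recovers a general nuclear algebra from its dual without the embedding in the Calkin algebra.

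Let $H$ and $H'$ be standard modules over $A$ and $B$, and let $\Phi\colon\Q(A;H)\to\Q(B;H')$ be a $*$-homomorphism. We use the following terms.
\begin{itemize}
\item $\Phi$ is \emph{separably induced} by $\alpha$ if for each separable subalgebra $C\subseteq\Q(A;H)$ there is a pseudolocal operator $w\colon H'\to\ell^2\otimes H$ such that, modulo locally compact operators, $w^*w=\Phi(1)$, $ww^*=1$ and $w\Phi(x)w^*=\alpha^*(x)$ for $x\in C$. Then $\Phi$ and $\alpha$ induce the same map on $K$-homology.
\item $\Phi$ \emph{preserves local operators} if there is a $*$-homomorphism $\lambda\colon A'\to B'$ between the commutants with $\Phi[T]=[\lambda(T)]$ for $T\in A'$. No weak continuity is assumed. Every $\alpha^*$ has this property.
\item $\Phi$ is \emph{Borel} if the pairs of pseudolocal contractions $(T,T')$ with $\Phi[T]=[T']$ form a Borel set for the strong operator topology.
\end{itemize}

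\begin{theorem}\label{thmhom}
Let $A$ and $B$ be separable, with $A$ nuclear. Every $*$-homomorphism $\Q(A)\to\Q(B)$ that preserves local operators is separably induced by a $*$-homomorphism $B\to\K\otimes A$.
\end{theorem}

For isomorphisms the hypothesis can be replaced by others. Let $\non$ be the least cardinality of a set of reals that is not Lebesgue null, and let $\mathfrak b$ be the least cardinality of a family in $\N^\N$ that is not eventually dominated by a single function. The inequality $\non<\mathfrak b$ is consistent with ZFC; it holds in Laver's model~\cite{BJ}.

\begin{theorem}\label{thmiso}
Let $A$ and $B$ be separable and nuclear, and let $\Phi\colon\Q(A)\to\Q(B)$ be a $*$-isomorphism. Suppose that
\begin{enumerate}[(a)]
\item $\Phi$ preserves local operators, or
\item $\Phi$ is Borel, or
\item $\non<\mathfrak b$.
\end{enumerate}
Then there is an isomorphism $\K\otimes B\to\K\otimes A$ whose restriction to $B=e_{11}\otimes B$ separably induces $\Phi$.
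\end{theorem}

If large modules are allowed, no additional hypothesis is needed. Fix a cardinal $\kappa>2^{\aleph_0}$, and let $\Q_\kappa(A)$ be the dual formed on the sum of $\kappa$ copies of the universal representation of $A$.

\begin{theorem}\label{thmbig}
Two separable nuclear $C^*$-algebras $A$ and $B$ are stably isomorphic if and only if the $C^*$-algebras $\Q_\kappa(A)$ and $\Q_\kappa(B)$ are isomorphic.
\end{theorem}

These results assume neither simplicity, nor regularity, nor the universal coefficient theorem. They show that the dual retains much more than $K$-homology. For instance it separates $\C$, ${\mathcal O}_\infty$ and the Jiang--Su algebra, which are all $KK$-equivalent. They are analogues, modulo compact operators, of the Eilenberg--Watts theorems of Rieffel~\cite{Ri} and Blecher~\cite{Bl}.

We do not prove Theorem~\ref{thmiso} in the absence of (a)--(c). For $A=B=\C$ that would say that every automorphism of the Calkin algebra is inner on each separable subalgebra, which to our knowledge is open. Theorem~\ref{thmhom} is false without nuclearity (Example~\ref{ghost}); we do not know whether the other two are.

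The proof follows the pattern of the Yoneda lemma. We first arrange that $\Phi$ commutes with scalar matrices, and deduce that it can be applied to operators with coefficients in any nuclear algebra. The identity map of $A$ is encoded by a projection with coefficients in $A$, and the image of this projection encodes $\alpha$. Finally, every separable subalgebra of $\Q(A)$ consists of scalar operators compressed by a projection made from this universal one, so $\alpha$ determines $\Phi$.

\section{Scalar operators and alignments}

A \emph{morphism} between two modules will mean a pseudolocal operator between them, taken modulo locally compact operators. For a Hilbert space $L$ and $s\in\Bounded(L)$ we call $1\otimes s$ a \emph{scalar} operator on the module $H\otimes L$, and usually denote it by $s$. A \emph{block space} is a Hilbert space $F=\bigoplus_{n\ge1}F_n$ with each $F_n$ nonzero and finite-dimensional. We put $\Diag_F=\prod\Bounded(F_n)$.

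\begin{remark}\label{stab}
The map $T\mapsto1\otimes T$ is an isomorphism $\Q(A;H)\to\Q(\K\otimes A;\ell^2\otimes H)$. Indeed, let $T$ be pseudolocal over $\K\otimes A$, with corner entry $T_{11}$. Writing $\sim$ for equality modulo compact operators, we have
\[ (e_{ij}\otimes aa')T\sim(e_{i1}\otimes a)T(e_{1j}\otimes a')\sim(e_{ij}\otimes aa')(1\otimes T_{11}). \]
This isomorphism respects scalar operators, so we may stabilize $A$ or $B$ when convenient.
\end{remark}

The first lemma is an elementary case of the Johnson--Parrott theorem~\cite{JP}.

\begin{lemma}\label{jp}
Let $M_n$ be $A$-modules. An endomorphism of $\bigoplus M_n\otimes F_n$ that commutes with $\Diag_F$ is the class of an operator $\bigoplus T_n\otimes1$, where each $T_n$ is pseudolocal and $\|[T_n,a]\|\to0$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $T$ be a representative, and let $\bar T$ be its average over the compact group $G=\prod U(F_n)$. Then $\bar T=\bigoplus T_n\otimes1$. For $a\in A$ the function $g\mapsto a(T-gTg^*)$ takes compact values and is bounded and weakly continuous. Each of its countably many block entries ranges over a finite-dimensional space of compact operators, so its range is separable. It is therefore Bochner integrable, and $a(T-\bar T)$ is compact. So is $(T-\bar T)a$. The remaining assertions express the compactness of $[\bar T,a]$.
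\end{proof}

Once a unit vector is chosen in each $F_n$, compression to $\bigoplus M_n$ is thus an isomorphism from the commutant of $\Diag_F$ onto the commutant of $\ell^\infty$. We write its inverse as $y\mapsto y\otimes1$.

Now fix a $*$-homomorphism $\Phi\colon\Q(A;H)\to\Q(B;H')$, with $H$ and $H'$ standard. For separable $L$ we identify $H\otimes L$ with $H$ by a local unitary, so that $\Phi$ can be applied to morphisms between modules of this form. The choice of identification does not affect the next definition.

\begin{definition}
An \emph{alignment} of $\Phi$ on a block space $F$ is a morphism $S\colon H'\to H'\otimes F$ such that $S^*S=\Phi(1_{H\otimes F})$ and $S\Phi(s)=sS$ for all $s\in\Diag_F$. We say that $\Phi$ is \emph{tame} if it has an alignment on every block space.
\end{definition}

\begin{proposition}\label{localtame}
If $\Phi$ preserves local operators, then it is tame. If it is also an isomorphism then, after replacing $H'$ by a standard module unitarily equivalent to it modulo locally compact operators, $\Phi^{-1}$ is tame too.
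\end{proposition}

\begin{proof}
Identify $H$ with $H\otimes F$ and restrict $\lambda$ to the scalars $\Bounded(F)$. The Calkin algebra has no nonzero separable representation, so this representation is normal. Hence $\lambda(1)H'\cong M\otimes F$ for a submodule $M\subseteq H'$, with $\lambda(s)$ acting as $s$. The composite $H'\to M\otimes F\subseteq H'\otimes F$ is an alignment. If $\Phi$ is an isomorphism then $\lambda(1)$ has class $1$. So $M\otimes F$ is standard and $\Phi$ becomes an isomorphism $\Q(A;H\otimes F)\to\Q(B;M\otimes F)$ fixing all scalars. Such an isomorphism and its inverse are both tame.
\end{proof}

\begin{proposition}\label{autotame}
An isomorphism $\Phi$ is tame if it is Borel, or if $\non<\mathfrak b$.
\end{proposition}

\begin{proof}
Regard $\Phi$ as an isomorphism $\Q(A;H\otimes F)\to\Q(B;H'\otimes F)$, and put $\theta(s)=\Phi^{-1}(s)$ for $s\in\Diag_F$. It suffices to find an isometry $W$ with $\theta(s)W=Ws$ for all $s$ in $G=\prod U(F_n)$, for then $\Phi(W)$ is an alignment.

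Let $e_n$ be the projection onto $F_n$. Choose local isometries $u_j$ of $H$ with orthogonal ranges, so that $\|Cu_j\|\to0$ for compact $C$. For $J\in\N^\N$ put $u_J=\bigoplus u_{J(n)}\otimes1_{F_n}$; this is a local isometry commuting with $\Diag_F$. Fix a strictly positive $a_0\in A$. Call a pseudolocal operator $x$ \emph{negligible} if every $xe_n$ is locally compact. For such $x$ let $J_x(n)$ be the least integer such that $\|a_0xe_n(u_j\otimes1)\|\le2^{-n}$ for all $j\ge J_x(n)$. Summing over $n$ gives
\begin{equation}\label{far}
xu_J\ \mbox{is locally compact whenever $J(n)\ge J_x(n)$ for almost all $n$.}
\end{equation}

We first solve the problem up to negligible operators. If $e$ is a minimal projection of $\Bounded(F_n)$, then $e$ and $\theta(e)$ are both equivalent to $1$. Hence there are partial isometries $w_n$ with $w_n^*w_n=e_n$ and $\theta(s)w_n=w_ns$ for all $s\in\Diag_F$. Lift the projections $\theta(e_n)$ to mutually orthogonal positive contractions $g_n$, by applying functions with disjoint supports to a selfadjoint lift of $\sum2^{-n}\theta(e_n)$. Lift $w_n$ to a contraction $\tilde w_n$, and set
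\[ W_0=\sum_n g_n\tilde w_ne_n(u_{j_n}\otimes1). \]
The summands have orthogonal supports and orthogonal ranges, so $W_0$ is a contraction. If $j_n$ grows fast enough, their commutators with each element of a dense sequence in $A$ are summable, so $W_0$ is pseudolocal. By construction $W_0^*W_0-1$ is negligible. So is $x_s=T_sW_0-W_0s$, for any lift $T_s$ of $\theta(s)$.

We claim that some $J$ eventually dominates $J_{x_s}$ for a set of $s\in G$ of positive outer Haar measure. If $\non<\mathfrak b$, take a non-null subset of $G$ of cardinality less than $\mathfrak b$. If $\Phi$ is Borel, the Jankov--von Neumann theorem~\cite[18.1]{Ke} lets us choose $T_s$ measurably. Then choose $J(n)$ so that $J_{x_s}(n)>J(n)$ has probability at most $2^{-n}$, and apply the Borel--Cantelli lemma. This proves the claim. After increasing $J$ once more, \eqref{far} shows that the class $W$ of $W_0u_J$ is an isometry and that $\theta(s)W=Ws$ for a non-null set of $s$.

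Let $u$ commute with $\Diag_F$. The elements of $G$ that commute with $\Phi(WuW^*)$ form a Borel subgroup which is not null. By Steinhaus's theorem this subgroup is open, and $G$ is connected, so it is all of $G$. Thus $WuW^*$ commutes with every $\theta(s)$. Now fix any $s\in G$ and put $x=\theta(s)W-Ws$. We have just shown that $WuW^*x=xu$; in particular $WW^*x=x$. As $x$ is negligible, \eqref{far} provides an isometry $u$ commuting with $\Diag_F$ such that $xu=0$. Therefore $x=(Wu^*W^*)(WuW^*)x=0$.
\end{proof}

\subsection{Compatible alignments}
Suppose from now on that $\Phi$ is tame. Let $L=\bigoplus_{n\ge1}L_n$ with each $L_n=\ell^2$. A \emph{block subspace} of $L$ is a block space $F$ with $F_n\subseteq L_n$; let $p_F$ be its projection. An \emph{alignment on $L$} is a family of alignments $S_F\colon H'\to H'\otimes F\subseteq H'\otimes L$, one for each block subspace, such that $S_{F'}\Phi(p_F)=S_F$ when $F\subseteq F'$. If $x=p_Fx$ we may then write $S\Phi(x)$ for $S_F\Phi(x)$. We have $S\Phi(sx)=sS\Phi(x)$ for every scalar $s$ that preserves each $L_n$.

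\begin{lemma}\label{compare}
Alignments on $L$ exist. If $S$ and $S'$ are two of them, there is an endomorphism $y$ of $\bigoplus_nH'$, commuting with $\ell^\infty$, such that $S'_F=(y\otimes1)S_F$ for all $F$.
\end{lemma}

\begin{proof}
Fix a block subspace $E$ with one-dimensional blocks. It is enough to consider $F\supseteq E$. Let $S_F$ and $S_F'$ be alignments on $F$, with restrictions $S_E$ and $S'_E$. Then $S'_FS_F^*$ commutes with $\Diag_F$, so by Lemma~\ref{jp} it equals $y\otimes1$ with $y=S'_ES_E^*$. This proves the second assertion, and shows that an alignment on $F$ is determined by its restriction to $E$.

Conversely, given $S_F$ and any alignment $S'_E$ on $E$, define $y$ by the same formula. Then $y^*y\otimes1=S_FS_F^*$, so $(y\otimes1)S_F$ is an alignment extending $S'_E$. Thus a fixed alignment on $E$ extends uniquely to every $F$, and the extensions are compatible.
\end{proof}

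Let ${\mathscr I}(H)$ be the algebra of those $x\in\Q(A;H\otimes L)$ that satisfy $x=p_Fxp_F$ for some $F$ and are annihilated on both sides by compact scalars. An alignment on $L$ gives a $*$-homomorphism
\[ \Phi^S\colon{\mathscr I}(H)\to{\mathscr I}(H'),\qquad \Phi^S(x)=S\Phi(x)S^*. \]
Let $v$ be the shift of $L$ that carries $L_n$ to $L_{n+1}$. We call $S$ \emph{smooth} if $S\Phi(vx)=vS\Phi(x)$ for all $x\in{\mathscr I}(H)$. Since $vv^*x=x$, the same identity then holds for $v^*$.

\begin{lemma}\label{smooth}
Let $s_1<t_1<s_2<t_2<\cdots$ be positive integers with $s_{j+1}-t_j\to\infty$. There is a smooth alignment on $L$ which restricts to an alignment for the decomposition $\bigoplus_j\bigl(\bigoplus_{s_j\le n<t_j}L_n\bigr)$, indexed by $j$.
\end{lemma}

\begin{proof}
Choose $f_0,f_1\colon\N\to[0,1]$, each with infinitely many zeros, such that $f_0^2+f_1^2=1$, $f_i(n+1)-f_i(n)\to0$, and $f_0=1$ on every $[s_j,t_j]$. Regard them as scalars on $L$. Group the $L_n$ into larger summands by cutting $\N$ after each zero of $f_i$, and let $S^i$ be an alignment for this coarser decomposition. With local isometries $\iota_0,\iota_1$ of $H'$ having orthogonal ranges, put
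\[ S=\iota_0f_0S^0+\iota_1f_1S^1. \]
This is an alignment on $L$. It equals $\iota_0S^0$ over the given intervals, each of which lies in one summand for $S^0$, so it restricts as required. If $x\in{\mathscr I}(H)$ then $f_ivx=vf_ix$, since $[f_i,v]p_F$ is a compact scalar. Moreover $vf_i$ preserves the summands for $S^i$. Hence
\[ S\Phi(vx)=\sum_i\iota_iS^i\Phi(vf_ix)=\sum_i\iota_ivf_iS^i\Phi(x)=vS\Phi(x).\qedhere \]
\end{proof}

\section{Operators with coefficients}

In this section we extend $\Phi$ to certain variants of the localization algebras of~\cite{DWW}.

\begin{definition}
Let $D=(D_n)$ be a sequence of separable nuclear $C^*$-algebras. Consider the bounded sequences $X_n\in\K(H)\otimes D_n$ with $\|[X_n,a]\|\to0$ for all $a\in A$. We define $\Seq(H;D)$ to be the $C^*$-algebra of such sequences, modulo those with $\|aX_n\|\to0$ for all $a\in A$.
\end{definition}

A sequence $\gamma$ of completely positive contractions $D_n\to D'_n$ gives a map $\Seq(H;D)\to\Seq(H;D')$, also written $\gamma$. We call it a \emph{test} if each $D'_n$ is a matrix algebra. Tests separate the points of $\Seq(H;D)$, because the norm of $\K(H)\otimes D_n$ can be computed by finite-dimensional compressions of $D_n$.

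For a block subspace $F$, the map $X\mapsto\bigoplus X_n$ identifies $\Seq(H;(\Bounded(F_n)))$ with the elements of $p_F{\mathscr I}(H)p_F$ that commute with $\ell^\infty$. To see that it is onto, note that by Lemma~\ref{jp} such an element is a direct sum of locally compact operators $T_n$. Its class does not change if we replace $T_n$ by the compact operator $a_nT_n$, where $(a_n)$ is an approximate unit for $A$. Thus $\Phi^S$ acts on the algebras $\Seq$ with matrix coefficients.

\begin{proposition}\label{coeff}
Let $S$ be an alignment on $L$. For each $D$ there is a unique map $\Phi^S\colon\Seq(H;D)\to\Seq(H';D)$ such that $\phi\,\Phi^S(X)=\Phi^S(\phi X)$ for every test $\phi$. These maps are $*$-homomorphisms, and they commute with all sequences of completely positive contractions.
\end{proposition}

\begin{proof}
First consider completely positive contractions between matrix algebras. They have the form $\gamma_n(d)=R_n^*(d\otimes1_{E_n})R_n$, where $E=\bigoplus E_n$ is a block space and the $R_n$ are contractions. The map $\Phi^S$ commutes with multiplication by the $R_n$. Moreover $\Phi^S(Y\otimes1_E)$ commutes with $\Diag_E$, so by Lemma~\ref{jp} it has the form $Y'\otimes1_E$, and compression shows that $Y'=\Phi^S(Y)$. Hence $\Phi^S$ commutes with $\gamma$.

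Now let $X\in\Seq(H;D)$. By nuclearity $X=\psi Y$, where $Y$ has matrix coefficients and $\psi$ is a sequence of completely positive contractions. Put $X'=\psi\,\Phi^S(Y)$. For any test $\phi$ the first paragraph applies to $\phi\psi$, and gives $\phi X'=\Phi^S(\phi X)$. This proves existence. Uniqueness, linearity, and compatibility with adjoints and with completely positive contractions all follow because tests separate points.

It remains to show that $\Phi^S(X^*X)=X'^*X'$. Let $\phi$ be a test, with Stinespring dilation $\phi_n=R_n^*\pi_n(\cdot)R_n$. The operators $(\id\otimes\pi_n)(X_n)(1\otimes R_n)$ and $(\id\otimes\pi_n)(X'_n)(1\otimes R_n)$ are compact. Choose a finite-rank projection $p_n$ with $p_nR_n=R_n$ such that left multiplication by $1\otimes p_n$ changes each of them by less than $1/n$. For the test $\chi_n=p_n\pi_n(\cdot)p_n$ we then have
\[ \phi(X^*X)=R^*(\chi X)^*(\chi X)R,\qquad \phi(X'^*X')=R^*(\chi X')^*(\chi X')R. \]
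The homomorphism $\Phi^S$ carries the first right-hand side to the second, and the result follows.
\end{proof}

For a single separable nuclear $D$, define $\Path(H;D)$ in the same way as $\Seq$, using bounded continuous paths $[1,\infty)\to\K(H)\otimes D$ in place of sequences. Cutting paths at the integers identifies $\Path(H;D)$ with the subalgebra of $\Seq(H;C([0,1],D))$ on which the classes of $(X_n(1))$ and $(X_{n+1}(0))$ agree. (A mismatch whose class is zero can be removed by linear interpolation.) Let ${\mathscr V}(H;D)$ be the set of Murray--von Neumann classes of projections in $\Path(H;D)$.

\begin{proposition}\label{functor}
If $S$ is smooth, then $\Phi^S$ maps $\Path(H;D)$ to $\Path(H';D)$. The induced map $\Phi_*\colon{\mathscr V}(H;D)\to{\mathscr V}(H';D)$ is independent of $S$ and is natural for $*$-homomorphisms of $D$. If $\Phi$ has a tame inverse $\Psi$, then $\Psi_*$ is inverse to $\Phi_*$.
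\end{proposition}

\begin{proof}
Let $S$ and $S'$ be smooth, and let $y=\bigoplus y_n$ be as in Lemma~\ref{compare}. Put $\Theta(X)=(y_n\otimes1)_n\,\Phi^S(X)$, so that $\phi\,\Theta(X)=S'\Phi(\phi X)S^*$ for every test $\phi$. For matrix coefficients the shift $(Y_n)\mapsto(Y_{n+1})$ is $Y\mapsto v^*Yv$. By smoothness, therefore, $\Theta$ commutes with the shift. It also commutes with evaluation at the endpoints, so it takes paths to paths. The case $S'=S$ is the first assertion. For a projection $P$, applying tests shows that $\Theta(P)$ is a partial isometry from $\Phi^S(P)$ to $\Phi^{S'}(P)$. Naturality is contained in Proposition~\ref{coeff}.

Finally, if $S''$ is a smooth alignment of $\Psi$, then $S''_F\Psi(S_F)$ is a smooth alignment of $\Psi\Phi=\id$, and the homomorphism it defines is $\Psi^{S''}\Phi^S$. Comparing it with the trivial alignment gives $\Psi_*\Phi_*=\id$. The other composite is treated in the same way.
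\end{proof}

\begin{definition}
A projection $P\in\Path(H;D)$ is \emph{stationary} if, for all intervals $I_j=[s_j,t_j]$ as in Lemma~\ref{smooth}, the sequence of restrictions $P_{|I_j}$ is equivalent in $\Seq(H;(C(I_j,D)))$ to the sequence of constant paths $P_{s_j}$.
\end{definition}

This property depends only on the equivalence class of $P$.

\begin{lemma}\label{statpres}
The map $\Phi_*$ takes stationary classes to stationary classes.
\end{lemma}

\begin{proof}
Given the intervals, compute $\Phi_*$ with the alignment $S$ of Lemma~\ref{smooth}, and let $\hat S$ be its restriction to the decomposition indexed by $j$. Put $P'=\Phi^S(P)$. Then $\Phi^{\hat S}(P_{|I_j})=(P'_{|I_j})$. Indeed, the two sides agree under those tests that are direct sums of tests on the unit subintervals of $I_j$, and such tests separate points. Also $\Phi^{\hat S}$ commutes with the homomorphism that replaces a path on $I_j$ by its initial value. So it carries an equivalence for $P$ to one for $P'$.
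\end{proof}

\section{Homomorphisms of Paschke duals}

We now relate stationary projections to $*$-homomorphisms. We write $H'\otimes D$ for the usual Hilbert $D$-module and $E^+$ for the unitization of $E$.

\begin{definition}
A \emph{frame} over $H'$ for a $*$-homomorphism $\alpha\colon B\to D$ is a continuous path $Z_t$ in the unit ball of $H'\otimes D$ such that $Z_t^*bZ_t\to\alpha(b)$ for all $b\in B$.
\end{definition}

If $e\in B$ is a positive contraction then $1-Z_t^*Z_t\le1-Z_t^*eZ_t$. Letting $e$ run through an approximate unit, and then expanding the square of $bZ_t-Z_t\alpha(b)$, we obtain
\begin{equation}\label{frame}
Z_t^*Z_t\,\alpha(b)\to\alpha(b),\qquad bZ_t-Z_t\alpha(b)\to0.
\end{equation}
It follows that $ZZ^*$ is a projection in $\Path(H';D)$. It is stationary, the equivalence being $Z_tZ_{s_j}^*$. Another frame $Z'$ for $\alpha$ gives an equivalent projection, by way of $Z'Z^*$. We denote the class of $ZZ^*$ by $[\alpha]$. If $\beta\colon D\to D'$ is a $*$-homomorphism then $\beta_*[\alpha]=[\beta\alpha]$.

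The next lemma is a form of Kasparov's absorption theorem~\cite{Ka}.

\begin{lemma}\label{idframe}
If $A$ is nuclear, then $\id_A$ has a frame over $H$.
\end{lemma}

\begin{proof}
On a given finite set, approximate $\id_A$ by a composite of completely positive contractions $\phi\colon A\to M_k$ and $\psi\colon M_k\to A$. By the theorems of Stinespring and Voiculescu, $\phi$ is approximated by $a\mapsto R^*aR$ for a contraction $R\colon\C^k\to H$. A square root of the matrix $[\psi(e_{ij})]$ gives $Y\in\C^k\otimes\C^k\otimes A$ with $\psi(m)=Y^*(m\otimes1)Y$. The elements $(R\otimes1)Y$ therefore provide a sequence of contractions $V_n\in H\otimes A$ with $V_n^*aV_n\to a$. Since $H$ is standard, we can place them in mutually orthogonal submodules of $H$. Now join $V_n$ to $V_{n+1}$ by the path $(\cos\tau)V_n+(\sin\tau)V_{n+1}$, $0\le\tau\le\pi/2$.
\end{proof}

We shall twice need to replace partial isometries by unitaries; compare~\cite[Proposition 3.13]{Ga}.

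\begin{lemma}\label{unitary}
Let $y_t$ be a continuous path of contractions in a stable $C^*$-algebra $E$. There is a continuous path of unitaries $u_t\in E^+$ such that $u_tc_t-y_tc_t\to0$ for every bounded family $c_t\in E$ with $y_t^*y_tc_t-c_t\to0$.
\end{lemma}

\begin{proof}
We drop the subscript $t$. Suppose that $z$ is a path of contractions with $z^2\to0$ and $z^*zc-c\to0$. Then $(z-z^*)c-zc\to0$ and $(z-z^*)^2c+c\to0$, so that
\[ \exp\bigl(\tfrac\pi2(z-z^*)\bigr)c-zc\to0. \]
By rotating between multiplier isometries with orthogonal ranges, chosen sufficiently far out, we get a norm-continuous path of isometries $\sigma$ with $y\sigma\to0$ and $\sigma^*y\to0$. Apply the displayed formula first to $z=\sigma y$ and $c$, and then to $z=yy^*\sigma^*$ and $\sigma yc$. The product of the two exponentials is the required path.
\end{proof}

The following argument is Phillips's reparametrization technique~\cite[Proposition 1.3.7]{Ph}.

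\begin{proposition}\label{phillips}
Let $D$ be stable. Every stationary projection $P\in\Path(H';D)$ equals $ZZ^*$, where $Z$ is a frame for some $*$-homomorphism $\alpha\colon B\to D$.
\end{proposition}

\begin{proof}
Represent $P$ by positive contractions $P_t$ in $E=\K(H')\otimes D$. Take a finite subset of $B$ and $\epsilon>0$. We claim that for all sufficiently large integers $s<s'$ there is a continuous path of unitaries $u_t\in E^+$, $t\in[s,s']$, with $u_s=1$ and
\[ \|u_t^*bP_tu_t-bP_s\|<\epsilon \]
for $b$ in the finite set. If not, we can find intervals $I_j$ as in Lemma~\ref{smooth} on each of which the claim fails. Represent the equivalence given by stationarity by contractions, extend them linearly across the gaps, and apply Lemma~\ref{unitary}. For large $j$ this gives a path $u_t$ on $I_j$ satisfying the inequality with $\epsilon/2$. Then $u_tu_{s_j}^*$ satisfies the claim on $I_j$, a contradiction.

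Apply the claim with $\epsilon=2^{-n}$ and increasing finite sets with dense union. We obtain integers $s_1<s_2<\cdots$ and paths $u^n_t$ on $[s_n,s_{n+1}]$. On that interval put $U_t=u^n_tu^{n-1}_{s_n}\cdots u^1_{s_2}$, and put $U_t=1$ for $t\le s_1$. The path $U_t$ is continuous, and $U_t^*bP_tU_t$ converges for every $b$. The limit is a $*$-homomorphism $\alpha_0\colon B\to E$. As $D$ is stable there is a unitary of Hilbert modules $\omega\colon D\to H'\otimes D$. Then $Z_t=P_tU_t\omega$ is a frame for $\alpha=\omega^*\alpha_0(\cdot)\omega$, and $Z_tZ_t^*=P_t^2$.
\end{proof}

Suppose now that $A$ is stable and nuclear and that $\Phi$ is tame. Choose a frame $V$ for $\id_A$ and a smooth alignment $S$. By Lemma~\ref{statpres} and Proposition~\ref{phillips} there are a $*$-homomorphism $\alpha\colon B\to A$ and a frame $Z$ for it such that
\begin{equation}\label{yoneda}
\Phi^S(VV^*)=ZZ^*.
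\end{equation}
Write $H_\alpha$ for $H$ regarded as a $B$-module through $\alpha$. For stable $A$, the map $\alpha^*$ of the introduction is simply $T\mapsto T$, from $\Q(A;H)$ to $\Q(B;H_\alpha)$.

\begin{theorem}\label{induced}
Whenever \eqref{yoneda} holds, $\Phi$ is separably induced by $\alpha$.
\end{theorem}

\begin{proof}
We turn the frames into operators with a quasicentral partition of unity, a device familiar from extension theory~\cite{HR,MT}. Let $\mathscr T$ be a countable selfadjoint set of pseudolocal operators on $H$. Choose $t_j$ increasing to infinity, in steps of at most $1$, so slowly that $\|Z_{t_{j+1}}-Z_{t_j}\|\to0$ and $\|V_{t_{j+1}}-V_{t_j}\|\to0$. Representing the coefficients on $H$, we regard $Z_{t_j}$ and $V_{t_j}$ as operators
\[ Z_j\colon H\to H'\otimes H,\qquad V_j\colon H\to H\otimes H. \]
The targets are modules through their first factors only, so that operators on the second factor are scalars.

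Take finite-rank positive contractions $c_j$ on $H$, increasing strongly to $1$, with $c_0=0$ and $c_{j+1}c_j=c_j$. Put $h_j=(c_j-c_{j-1})^{1/2}$. Then $\sum h_j^2=1$, $h_ih_j=0$ for $|i-j|\ge2$, and $c_{j-2}h_j=0$. We can arrange that
\begin{enumerate}[(i)]
\item $\sum_j\|[h_j,T]\|<\infty$ for $T\in\mathscr T$ and for $T$ in a dense subset of $A$;
\item $\|(1\otimes h_i)Z_j-Z_jh_i\|\to0$ as $j\to\infty$ with $|i-j|\le1$;
\item $\|((1\otimes T)Z_j-Z_jT)h_j\|\to0$ for $T\in\mathscr T$;
\end{enumerate}
and likewise for $V$. For (i) and (ii), choose the $c_j$ sufficiently quasicentral. For (iii), observe that $(1\otimes T)Z_j-Z_jT$ is compact, so its product with $1-c_{j-2}$ can be made small.

Define $\Gamma=\sum_j(1\otimes h_j)Z_jh_j$. A sum of the form $\sum h_{j+d}Y_jh_j$ has norm at most $\sup\|Y_j\|$, so it is compact if its terms are compact and $\|Y_j\|\to0$. With this remark, \eqref{frame}, (i) and (iii) give
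\[ b\Gamma\sim\Gamma\alpha(b),\qquad (1\otimes T)\Gamma\sim\Gamma T\qquad(b\in B,\ T\in\mathscr T). \]
Similarly (ii) and the slow variation of $Z_j$ give
\[ \Gamma^*\Gamma\sim\sum_jh_jZ_j^*Z_jh_j,\qquad \Gamma\Gamma^*\sim\sum_j(1\otimes h_j)Z_jZ_j^*(1\otimes h_j). \]
By \eqref{frame} again, $\Gamma^*\Gamma\alpha(b)\sim\alpha(b)$. So $\Gamma$ is an isometric morphism from $H_\alpha$ to $H'\otimes H$.

Next we move the second factor into $L$. Let $q_j$ be the range projection of $h_j$. Embed the spaces $q_jH$ orthogonally in $L$, putting $q_jH$ in $L_n$ when $n\le t_j<n+1$. They all lie in one block subspace $F$. Let $R\colon H\to F$ be the isometry $R\xi=(h_j\xi)_j$, and put $U'=(1\otimes R)\Gamma$. For $T\in\mathscr T$ let $\tilde T=\bigoplus q_jTq_j\in\Diag_F$. By (i) the scalar $RT-\tilde TR$ is compact. A compact scalar times $\Gamma$ is compact, because each $(1\otimes c_m)\Gamma$ is. Therefore, as morphisms,
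\[ U'^*U'=1,\qquad U'T=\tilde TU',\qquad U'U'^*=r\,\phi(ZZ^*)\,r. \]
Here $r=RR^*$, and $\phi$ is the test whose $n$th term sends a path $g\colon[n,n+1]\to A$ to $\bigoplus_{n\le t_j<n+1}q_jg(t_j)q_j$. The same construction applied to $V$ gives $U\colon H\to H\otimes L$ with
\[ U^*U=1,\qquad UT=\tilde TU,\qquad UU^*=r\,\phi(VV^*)\,r. \]

The scalar $r$ connects only equal or adjacent summands $L_n$, so $r=d_0+vd_1+d_1^*v^*$ where $d_0$ and $d_1$ preserve each $L_n$. Since $S$ is smooth, Proposition~\ref{coeff} and \eqref{yoneda} give
\[ \Phi^S(UU^*)=r\,\Phi^S(\phi(VV^*))\,r=r\,\phi(ZZ^*)\,r=U'U'^*. \]
Hence $w=U'^*S\Phi(U)$ satisfies $w^*w=\Phi(1)$ and $ww^*=1$. For $T\in\mathscr T$ we have
\[ w\,\Phi(T)=U'^*S\Phi(\tilde TU)=U'^*\tilde TS\Phi(U)=Tw. \]
As $\mathscr T$ was arbitrary, the proof is complete.
\end{proof}

Theorem~\ref{thmhom} now follows from Proposition~\ref{localtame}, after stabilizing $A$ as in Remark~\ref{stab}.

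\begin{proof}[Proof of Theorem~\ref{thmiso}]
By Propositions~\ref{localtame} and~\ref{autotame} we may assume that $\Phi$ and $\Psi=\Phi^{-1}$ are tame, and by Remark~\ref{stab} that $A$ and $B$ are stable. Equation~\eqref{yoneda} gives $\alpha\colon B\to A$ and $\beta\colon A\to B$ with $\Phi_*[\id_A]=[\alpha]$ and $\Psi_*[\id_B]=[\beta]$. By Proposition~\ref{functor},
\[ [\id_B]=\Phi_*[\beta]=\Phi_*\beta_*[\id_A]=\beta_*[\alpha]=[\beta\alpha]. \]
Let $Y$ and $Y'$ be frames for $\beta\alpha$ and $\id_B$, and let $W$ be a path of contractions representing an equivalence from $YY^*$ to $Y'Y'^*$. By \eqref{frame} the path $y_t=Y_t'^*W_tY_t$ in $B$ satisfies $y_t^*y_t\,\beta\alpha(b)\to\beta\alpha(b)$ and $y_t\,\beta\alpha(b)\,y_t^*\to b$. Apply Lemma~\ref{unitary}, and argue in the same way for $\alpha\beta$. We get continuous paths of unitaries $u_t\in A^+$ and $u'_t\in B^+$ with
\[ u_t\,\alpha\beta(a)\,u_t^*\to a,\qquad u'_t\,\beta\alpha(b)\,u_t'^*\to b. \]
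In particular $\alpha$ is injective.

The rest is the asymptotic form of Elliott's intertwining argument; compare~\cite[Proposition 2.3.5]{Ro} and~\cite[Section 4]{Sz}. The unitaries $z_t=u_t\alpha(u'_t)^*$ asymptotically commute with $\alpha(B)$, and the distance from $z_t^*az_t$ to $\alpha(B)$ tends to zero for each $a\in A$. For large $t_0$, the path $z_{t_0}^*z_t$, $t\ge t_0$, starts at $1$ and nearly commutes with any given finite subset of $\alpha(B)$. It still conjugates each element of $A$ towards $\alpha(B)$.

Let $(a_j)$ and $(b_j)$ be dense in $A$ and $B$. We can therefore choose inductively paths of unitaries from $1$ to $x_n$, and elements $b_{j,n}\in B$ for $j\le n$, with two properties. First, the $n$th path commutes within $2^{-n}$ with $\alpha(b_j)$ for $j\le n$ and with $\alpha(b_{j,m})$ for $j\le m<n$. Second,
\[ \|(x_1\cdots x_n)^*a_j(x_1\cdots x_n)-\alpha(b_{j,n})\|<2^{-n}\qquad(j\le n). \]
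Concatenation gives a continuous path of unitaries $X_t$ passing through the products $x_1\cdots x_n$. The maps $X_t\alpha(\cdot)X_t^*$ converge pointwise to an injective $*$-homomorphism $\gamma$. It is surjective because $\|\gamma(b_{j,n})-a_j\|\le2^{1-n}$. Finally $Z_tX_t^*$ is a frame for $\gamma$ with the same projection as $Z$. So \eqref{yoneda} holds for $\gamma$, and Theorem~\ref{induced} applies.
\end{proof}

\section{Applications}

\subsection{Large modules}
We now prove Theorem~\ref{thmbig}. The idea is that on a sufficiently large module the compact errors can all be discarded at once.

\begin{lemma}\label{allscalars}
For any essential $A$-module $M$, the map $T\mapsto T\otimes1$ is an isomorphism from the algebra of local operators on $M$ onto the commutant of the scalars in $\Q(A;M\otimes\ell^2)$.
\end{lemma}

\begin{proof}
Injectivity is clear. By Lemma~\ref{jp} an element of the commutant has the form $\bigoplus T_n$. Since it commutes with the matrix units, each $a(T_n-T_m)$ is compact. Since it commutes with all partial permutations of $\N$, the sequence $aT_n$ is Cauchy in norm. Let $T$ be a weak cluster point of the $T_n$. Then the operators $a(T_n-T)$ are compact and tend to zero, and the same holds on the other side. So our element is the class of $T\otimes1$. This operator is pseudolocal only if $T$ is local.
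\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbig}]
Let $N_A$ and $N_B$ be the modules defining $\Q_\kappa(A)$ and $\Q_\kappa(B)$. Up to isomorphism $N_A$ is the only essential module of dimension $\kappa$ that contains all such modules. Hence $N_{\K\otimes A}\cong\ell^2\otimes N_A$, and one implication follows from Remark~\ref{stab}.

Conversely, let $\Phi\colon\Q_\kappa(A)\to\Q_\kappa(B)$ be an isomorphism. Identify $N_A$ with $N_A\otimes\ell^2$, and choose a lift $\theta(s)$ of $\Phi(s)$ for each scalar $s$. The failure of $\theta$ to be a unital $*$-representation commuting with $B$ is measured by $2^{\aleph_0}$ locally compact operators, each supported on a separable subspace. So there is a sum of $2^{\aleph_0}$ of the copies of the universal representation in $N_B$ that supports all of them and reduces every $\theta(s)$. Its complement $N$ is isomorphic to $N_B$, and on $N$ the map $\theta$ is a representation commuting with $B$. Thus
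\[ N=(M'\otimes\ell^2)\oplus N_0, \]
where $\theta(s)$ acts as $s$ on the first summand and compact scalars vanish on the second. By Lemma~\ref{allscalars}, the projections onto these summands are $\Phi(q\otimes1)$ and $\Phi(q_0\otimes1)$ for local projections $q$ and $q_0$. Let $M$ be the range of $q$.

We check that $M$ and $M'$ are faithful. The projection $(q+q_0)\otimes1$ is equivalent to $1$, so every nonzero $a\in A$ acts on its range with nonseparable range. But $q_0\otimes e_{11}$ has class zero, so $q_0$ has separable range. Hence $M$ is faithful. By Voiculescu's theorem $q_0\otimes1$ is then subequivalent to the properly infinite projection $q\otimes1$. So $1$ is subequivalent to $q\otimes1$, hence also to $\Phi(q\otimes1)$, and $M'$ is faithful.

Now $\Phi$ restricts to an isomorphism $\Q(A;M\otimes\ell^2)\to\Q(B;M'\otimes\ell^2)$ that fixes the scalars. By Lemma~\ref{allscalars} it induces an isomorphism between the von Neumann algebras of local operators on $M$ and $M'$. A local projection has separable range exactly when it is countably decomposable. Choose a separable faithful submodule on each side and take the join of the two projections. We obtain separable faithful submodules $M_1\subseteq M$ and $M_1'\subseteq M'$ that correspond to each other. The resulting isomorphism $\Q(A;M_1\otimes\ell^2)\to\Q(B;M'_1\otimes\ell^2)$ fixes the scalars, so it and its inverse are tame. This is all that was used in the proof of Theorem~\ref{thmiso}.
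\end{proof}

\subsection{Operations on noncommutative symbols}
Let $X$ be locally compact and metrizable. A vector bundle over $X$ is the range of a continuous projection-valued function $e\colon X\to\K$. \emph{Twisting} by this bundle is the homomorphism of symbol algebras induced by $f\mapsto fe$. On $K$-homology it is the cap product with the class of the bundle. Twisting and change of coordinates turn out to be the only operations available.

\begin{corollary}
Under any of the hypotheses of Theorem~\ref{thmiso}, an isomorphism $\Q(X)\to\Q(Y)$ is separably induced by twisting by a line bundle followed by a homeomorphism.
\end{corollary}

\begin{proof}
An isomorphism $\K\otimes C_0(Y)\to\K\otimes C_0(X)$ induces a homeomorphism $h\colon X\to Y$ of spectra. It sends $e_{11}\otimes f$ to $(f\circ h)e$, where $e$ takes values in the projections of rank one.
\end{proof}

In the same way, Theorem~\ref{thmiso} applied to continuous-trace algebras recovers both the space and the Dixmier--Douady class from a twisted symbol algebra.

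\begin{corollary}
Let $X$ be compact, and let $\Phi$ be the map on global sections of an endomorphism of the sheaf of noncommutative symbols over $X$. If $\Phi$ preserves local operators, then it is separably induced by twisting by a vector bundle.
\end{corollary}

\begin{proof}
A function $f$ acts on the stalk at $x$ as the number $f(x)$, and sections are determined by their germs~\cite{RS}. Hence $\Phi(f)=f\Phi(1)$ for $f\in C(X)$. Let $\alpha\colon C(X)\to\K\otimes C(X)$ be given by Theorem~\ref{thmhom}, and put $e=\alpha(1)$. Conjugating this identity by the operator $w$ belonging to the separable subalgebra $C(X)$, we find that $fe-\alpha(f)$ acts compactly on $\ell^2\otimes H$. Since $H$ is standard, $\alpha(f)=fe$.
\end{proof}

\subsection{The role of nuclearity}
We end by showing that the hypothesis on $A$ in Theorem~\ref{thmhom} cannot be omitted.

\begin{example}\label{ghost}
Let $A$ be the full group $C^*$-algebra of $SL_3({\mathbb Z})$, and let $\pi_1,\pi_2,\ldots$ be its finite-dimensional irreducible representations. By property~(T) they correspond to an ideal $I=\bigoplus M_{d_n}$ of $A$. Let $\tau$ be a separable faithful unital representation of $A/I$, and let $H$ be the sum of countably many copies of $\tau\oplus\bigoplus\pi_n$. Let $E=\bigoplus\bar\pi_n$, and let $\Pi$ be the projection onto the invariant vectors in $H\otimes E$. By property~(T) again, $\Pi\in A\otimes\Bounded(E)$.

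The part of $\Pi$ in $H\otimes\bar\pi_n$ is supported on the $\pi_n$-isotypic subspace of $H$. Hence $(C\otimes1)\Pi$ is compact for every compact $C$. If $T$ is pseudolocal then $[T\otimes1,\Pi]$ lies in $\K(H)\otimes\Bounded(E)$, and so
\[ [T\otimes1,\Pi]=\Pi\,[T\otimes1,\Pi]+[T\otimes1,\Pi]\,\Pi \]
is compact. Therefore $T\mapsto\Pi(T\otimes1)\Pi$ defines a $*$-homomorphism $\Phi\colon\Q(A)\to\Q(\C)$, and it preserves local operators.

Suppose that $\Phi$ were separably induced by $\alpha\colon\C\to\K\otimes A$. As $\Phi$ annihilates the projection onto the copies of $\tau$, the projection $\alpha(1)$ would lie in $\K\otimes I$. It would then vanish in $\pi_n$ for all large $n$. But $\Phi$ does not annihilate any of the $\pi_n$-isotypic projections.
\end{example}

\end{document}
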